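\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\curvearrowright}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tmu}{\tilde{\mu}}

\begin{document}
\title{A short proof that zero entropy is generic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewis Bowen proved that the generic measure-preserving action of a countably infinite group has zero Rokhlin entropy, and that free ergodic actions of nonamenable groups have zero entropy extensions. This note gives short, self-contained proofs of both theorems. They rest on two observations. Over a nonamenable group, a uniform iid process can be computed from a very sparse process by random linear forms over a finite field. And every process with values in a finite field is a sum of two uniform iid processes. Neither the Gaboriau--Lyons theorem nor any form of Sinai's Factor Theorem is needed.
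\end{abstract}

\tableofcontents

\section{Introduction}

Rokhlin showed in 1959 that a typical measure-preserving transformation has entropy zero \cite{rokhlin}. Rudolph carried this over to actions of amenable groups (see \cite{foreman-weiss}), and Bowen to actions of all countably infinite groups \cite{bowen-zero}. Our purpose is to give an elementary proof of Bowen's theorem.

To state it, let $\Ga$ be a countably infinite group and $\Ga \cc (X,\mu)$ a probability-measure-preserving (pmp) action. A countable partition $\cP$ of $X$ is {\bf generating} if its translates generate the Borel sigma-algebra up to null sets. The {\bf Rokhlin entropy} of the action is the infimum, over generating partitions, of the Shannon entropy $H_\mu(\cP|\mathrm{Inv})$ conditioned on the invariant sets. Whenever we prove that it vanishes, we will in fact find generating partitions whose unconditional entropy $H_\mu(\cP)$ is arbitrarily small.

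For a standard nonatomic probability space $(X,\mu)$, let $A(\Ga,X,\mu)$ be the Polish space of all pmp actions of $\Ga$ on it, with the weak topology \cite{kechris}. The main result of \cite{bowen-zero} is:

\begin{thm}\label{thm:zero}
Let $\Ga$ be a countably infinite group. Then the actions with zero Rokhlin entropy contain a dense $G_\delta$ subset of $A(\Ga,X,\mu)$.
\end{thm}

The hard part is density when $\Ga$ is nonamenable. It is possible because factor maps can then raise entropy, as Ornstein and Weiss discovered for free groups \cite{ow} and Ball showed in general \cite{ball}. Seward went on to prove that every action of a nonamenable group has an extension whose entropy is bounded in terms of the group alone \cite{seward-small}. Bowen lowered the bound to zero for free ergodic actions \cite[Theorem 1.2]{bowen-zero}. We reprove this too, and the argument needs neither freeness nor ergodicity:

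\begin{thm}\label{thm:extension}
Let $\Ga$ be a countable nonamenable group. Then every pmp action of $\Ga$ has an extension with zero Rokhlin entropy. If the action is ergodic then the extension can be chosen ergodic.
\end{thm}

The proof in \cite{bowen-zero} first builds actions of small entropy that factor onto all Bernoulli shifts. This uses nonuniqueness in percolation, the methods of Gaboriau--Lyons \cite{gl}, and the weak isomorphism of Bernoulli shifts over free groups \cite{bowen-weak}. It then passes from Bernoulli shifts to general actions by Seward's extension of Sinai's Factor Theorem \cite{seward-sinai}. The later account in \cite[\S 5.3]{bowen-survey} is shorter, but it still uses \cite{seward-sinai}, and for the first step it quotes the weak isomorphism of Bernoulli shifts over all nonamenable groups, which is proved with random interlacements in \cite{bowen-fri}. We keep the two steps and replace each by a direct argument.

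Here is the idea. In a nonamenable group there are windows $W$ that expand every finite set by a factor of $4^n$ and have $\log |W| = O(n)$. Place variables from a field of size about $|W|$ on a random set of density $2^{-n}$. This costs entropy $O(n2^{-n})$. At each $g\in\Ga$, take a random linear combination of the variables in $gW$. Any $m$ of these linear forms involve, on average, at least $2^nm$ variables, and a union bound shows that nearly all of the forms are linearly independent. After a sparse correction, their values are a uniform iid process. For the second step, let $x$ be any process with values in the field and let $u$ be an independent uniform iid process. Then $x-u$ is also uniform iid, so $x=u+(x-u)$ can be computed from two processes of small entropy.

Several ingredients have precedents. The Ornstein--Weiss map is itself linear. The closest relative of our first step is Bartholdi's construction of linear cellular automata over large finite fields \cite{bartholdi}, which also plays the expansion of $W$ against $\log|W|$. The same comparison drives the sparse coding of Dong and Dong \cite{dong}, adapted from Salo, which yields topological factor maps and does not lift measures. Using the powers of one random field element as coefficients is the usual Reed--Solomon device for saving randomness (compare \cite{aghp}), and our union bound is a Peierls argument. The second step is the one-time pad \cite{shannon}. For completeness we also prove the amenable case, using a standard kind of random tiling (compare \cite{blps} and \cite{broder}).

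\subsection{Organization}
\S\ref{sec:prelim} fixes notation and lists the background we use. \S\ref{sec:rokhlin} gives a criterion for zero entropy by countably many open conditions. \S\ref{sec:sparse} contains the linear construction. \S\ref{sec:extension} applies the one-time pad and deduces Theorem \ref{thm:extension}. \S\ref{sec:zero} treats amenable groups and completes the proof of Theorem \ref{thm:zero}.

\section{Preliminaries}\label{sec:prelim}

All probability spaces are standard, all maps are measurable and null sets are ignored. For a finite set $A$, the group acts on $A^\Ga$ by the shift $(gx)(f)=x(g^{-1}f)$.

An {\bf observable} of a pmp action $\Ga\cc(X,\mu)$ is a map $\phi$ from $X$ to a finite set $A$. We write $H(\phi)$ for the Shannon entropy of its law. For $F\subset\Ga$, define
$$\phi^F:X\to A^F,\qquad \phi^F(x)(f)=\phi(f^{-1}x).$$
The map $\phi^\Ga$ is equivariant. We say that $\phi$ {\bf codes} a set, or another observable, if the latter is measurable with respect to the sigma-algebra generated by $\phi^\Ga$.

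If $\phi$ has at most $M$ values and differs from one fixed value with probability at most $p\le 1/2$, then
\begin{equation}\label{eq:sparse}
H(\phi)\le -p\log p-(1-p)\log(1-p)+p\log M.
\end{equation}

We write $\bfa_g$ for the transformation by which $g$ acts in $\bfa\in A(\Ga,X,\mu)$. A neighborhood basis at $\bfa$ is given by the sets
\begin{equation}\label{eq:nbhd}
\big\{\bfb:\ \mu\{x:\phi(\bfb_f^{-1}x)\ne\phi(\bfa_f^{-1}x)\}<\eta\ \text{ for all } f\in F\big\},
\end{equation}
where $\phi$ is an observable, $F\subset\Ga$ is finite and $\eta>0$.

Amenability enters only through F\o lner's criterion \cite{folner}, in the following two forms.
\begin{itemize}
\item If $\Ga$ is nonamenable, there is a finite $S\subset\Ga$ with $|FS|\ge 4|F|$ for all finite $F\subset\Ga$. (The criterion gives some constant larger than $1$; now replace $S$ by a power.)
\item If $\Ga$ is infinite and amenable, $F\subset\Ga$ is finite and nonempty and $\eta>0$, there are arbitrarily large finite sets $T$ with $|\bigcap_{f\in F}fT|\ge(1-\eta)|FT|$.
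\end{itemize}
Beyond this we use only Baire's theorem and textbook measure theory: disintegration, ergodic decomposition, inverse limits, and the isomorphism of nonatomic standard spaces of equal finite mass.

\section{Rokhlin entropy}\label{sec:rokhlin}

\begin{defn}
A set $B\subset X$ is {\bf $\eps$-cheap} for an action $\Ga\cc(X,\mu)$ if some observable $\psi$ with $H(\psi)<\eps$ codes a set $B'$ with $\mu(B\vartriangle B')<\eps$.
\end{defn}

\begin{lem}\label{lem:criterion}
Let $\cD$ be a countable dense subset of the measure algebra of $(X,\mu)$. If every $B\in\cD$ is $\eps$-cheap for every $\eps>0$, then the action has generating partitions of arbitrarily small Shannon entropy.
\end{lem}

\begin{proof}
Fix $\eps>0$ and list $\cD$ as $B_1,B_2,\ldots$, with each member repeated infinitely often. Let $\psi_n$ witness that $B_n$ is $\eps2^{-n}$-cheap. The likeliest value of $\psi_n$ has probability at least $e^{-H(\psi_n)}\ge1-\eps2^{-n}$. So by Borel--Cantelli, the level sets of $(\psi_n)_{n\ge1}$ form a countable partition $\cP$ of a conull set, and $H_\mu(\cP)\le\sum_nH(\psi_n)<\eps$. The sigma-algebra generated by the translates of $\cP$ is closed in the measure algebra and approximates each member of $\cD$ arbitrarily well. Hence $\cP$ is generating.
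\end{proof}

\begin{lem}\label{lem:open}
For any $B\subset X$ and $\eps>0$, the set $\cU(B,\eps)$ of actions for which $B$ is $\eps$-cheap is open in $A(\Ga,X,\mu)$.
\end{lem}

\begin{proof}
Let $\psi$ and $B'$ be witnesses for $\bfa\in\cU(B,\eps)$. By approximation we may take $B'=\{x:\psi^F(x)\in C\}$ for some finite $F\subset\Ga$ and some set of patterns $C$. By (\ref{eq:nbhd}), this set varies continuously with the action used to define $\psi^F$, while $H(\psi)$ does not depend on the action.
\end{proof}

\section{A sparse process that factors onto a Bernoulli shift}\label{sec:sparse}

For a finite field $K$, let $\lambda$ be Haar measure on $K^\Ga$, that is, the law of the uniform iid process. The heart of the proof is:

\begin{prop}\label{prop:sparse}
Let $\Ga$ be nonamenable and let $\eps,r>0$. Then there are a finite field $K$ with $|K|\ge r$, a shift-invariant probability measure $\nu$ on $Y=(K^3)^\Ga$ and an equivariant map $\Phi:Y\to K^\Ga$ such that:
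\begin{itemize}
\item the observable $v\mapsto v(1_\Ga)$ of $(Y,\nu)$ has entropy less than $\eps$,
\item $\Phi_*\nu=\lambda$.
\end{itemize}
\end{prop}

Fix $S$ as in \S\ref{sec:prelim} and let $n$ be a large integer. Write $W=S^n=\{w_1,\ldots,w_d\}$, where $d=|W|$. Then $4^n\le d\le|S|^n$, and $|FW|\ge4^n|F|$ for all finite $F\subset\Ga$. Let $q$ be the power of $2$ with $2d\le q<4d$, let $K$ be the field with $q$ elements, and set $\delta=2^{-n}$.

Let $t\in K^\Ga$ be an iid process in which $t(s)$ is $0$ with probability $1-\delta$ and is otherwise uniform on $K\setminus\{0\}$. For each $g\in\Ga$ it determines a linear form on $K^\Ga$:
$$L_g(y)=\sum_{i=1}^d t(gw_i)^i\,y(gw_i).$$
A {\bf relation} is a nonzero finitely supported function $c:\Ga\to K$ with $\sum_gc(g)L_g=0$. An element of $\Ga$ is {\bf bad} if it lies in the support of a relation. The set of bad elements is a measurable, equivariant function of $t$.

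\begin{lem}\label{lem:bad}
If $n$ is large enough then $\PP(1_\Ga\text{ is bad})\le\delta$.
\end{lem}

\begin{proof}
Fix a function $c:\Ga\to K$ whose support $F$ has size $m\ge1$. The coefficient of $y(s)$ in $\sum_gc(g)L_g(y)$ is $p_s(t(s))$, where
$$p_s(Z)=\sum_{i=1}^dc(sw_i^{-1})Z^i.$$
If $s\in FW$ then $p_s$ is a nonzero polynomial of degree at most $d$, so it has at most $d-1$ roots other than $0$. These make up at most half of $K\setminus\{0\}$. Hence $p_s(t(s))\ne0$ with probability at least $\delta/2$. As the $t(s)$ are independent,
$$\PP(c\text{ is a relation})\le(1-\delta/2)^{|FW|}\le\exp(-2^{n-1}m).$$

Join distinct $g,h\in\Ga$ by an edge when $gW\cap hW\ne\emptyset$. This graph has degree at most $d^2$. Different connected components of the support of a relation involve disjoint sets of variables, so the restriction of a relation to one component is again a relation. Thus if $1_\Ga$ is bad, it belongs to the support of a relation with connected support.

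A connected set of size $m$ containing $1_\Ga$ is the range of a walk of length $2(m-1)$ from $1_\Ga$ (go around a spanning tree). So there are at most $d^{4m}$ such sets, and each supports at most $q^m$ functions. Therefore
$$\PP(1_\Ga\text{ is bad})\le\sum_{m\ge1}\theta^m,\qquad\text{where }\ \theta=qd^4\exp(-2^{n-1})\le4|S|^{5n}\exp(-2^{n-1}).$$
For large $n$ the sum is at most $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Let $y,z\in K^\Ga$ have law $\lambda$, with $t,y,z$ independent. Let $\nu$ be the law of the process
$$v(g)=\big(v_1(g),v_2(g),v_3(g)\big)=\big(t(g),\ \one_{\{t(g)\ne0\}}\,y(g),\ \one_{\{g\text{ is bad}\}}\,z(g)\big).$$
It is shift-invariant. By Lemma \ref{lem:bad}, $v(1_\Ga)\ne0$ with probability at most $2\delta=2^{1-n}$. Since $\log|K^3|=O(n)$, inequality (\ref{eq:sparse}) bounds the entropy of $v(1_\Ga)$ by $O(n2^{-n})$. Take $n$ so large that this entropy is less than $\eps$ and $q\ge r$.

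Define the equivariant map $\Phi$ by
$$\Phi(v)(g)=\sum_{i=1}^dv_1(gw_i)^i\,v_2(gw_i)+v_3(g).$$
For our process $v$ this gives
$$\Phi(v)(g)=L_g(y)+\one_{\{g\text{ is bad}\}}\,z(g).$$
With $t$ fixed, these are linear forms in $(y,z)$, and they are linearly independent. Indeed, suppose a nontrivial finite combination with coefficients $c(g)$ vanishes. Looking at the $z$ variables shows that $c(g)=0$ for every bad $g$. Looking at the $y$ variables shows that $c$ is a relation, so its nonempty support consists of bad elements. This is a contradiction.

Linearly independent forms in independent uniform variables are independent and uniform. So $\Phi(v)$ has law $\lambda$ conditionally on $t$, and hence also unconditionally.
\end{proof}

\section{Zero entropy extensions}\label{sec:extension}

\begin{prop}\label{prop:pad}
Let $\Ga$ be nonamenable, let $\phi$ be an observable of a pmp action $\Ga\cc(X,\mu)$ and let $\eps>0$. Then there is an extension $\pi:(\tX,\tmu)\to(X,\mu)$ with an observable $\psi$ that codes $\phi\circ\pi$ and has $H(\psi)<\eps$. If $\mu$ is ergodic then $\tmu$ can be chosen ergodic.
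\end{prop}

\begin{proof}
Apply Proposition \ref{prop:sparse} with $\eps/2$ in place of $\eps$, and with $K$ so large that we can regard $\phi$ as $K$-valued. Let $\nu=\int\nu_u\,d\lambda(u)$ be the disintegration of $\nu$ over $\Phi$. For $\lambda$-a.e.\ $u$, the measure $\nu_u$ is carried by $\Phi^{-1}(u)$ and $g_*\nu_u=\nu_{gu}$ for all $g\in\Ga$. On $\tX=X\times Y\times Y$, with the diagonal action, define
$$\tmu=\iint\delta_x\times\nu_u\times\nu_{\phi^\Ga(x)-u}\ d\lambda(u)\,d\mu(x).$$
For each fixed $x$, both $u$ and $\phi^\Ga(x)-u$ have law $\lambda$. So $\tmu$ is well defined and its marginals are $\mu,\nu,\nu$. It is invariant because $\mu\times\lambda$ is invariant and the integrand is an equivariant function of $(x,u)$. Moreover,
\begin{equation}\label{eq:pad}
\phi^\Ga(x)=\Phi(v)+\Phi(v')\qquad\text{for $\tmu$-a.e.\ }(x,v,v').
\end{equation}
Let $\pi$ be the projection to $X$ and let $\psi(x,v,v')=(v(1_\Ga),v'(1_\Ga))$. Then $H(\psi)<\eps$ by subadditivity, and $\psi$ codes $\phi\circ\pi$ by (\ref{eq:pad}).

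If $\mu$ is ergodic, then almost every ergodic component of $\tmu$ projects to $\mu$ and satisfies (\ref{eq:pad}). By concavity of entropy, $H(\psi)<\eps$ for a positive measure set of components. Replace $\tmu$ by a component with all three properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Let $X_0$ be the given action. We build a tower of extensions $X_0\leftarrow X_1\leftarrow\cdots$. Once $X_j$ has been built, fix a dense sequence $B_{j,1},B_{j,2},\ldots$ in its measure algebra, and regard these sets as subsets of all later spaces. To obtain $X_n$, apply Proposition \ref{prop:pad} with $\eps=1/n$ to the observable of $X_{n-1}$ that lists the indicators of the sets $B_{j,i}$ with $j<n$ and $i\le n$.

In the inverse limit, the sets $B_{j,i}$ are dense in the measure algebra and each is $\eps$-cheap for every $\eps>0$. So the inverse limit has zero Rokhlin entropy by Lemma \ref{lem:criterion}. If $X_0$ is ergodic, choose every $X_n$ ergodic; then so is the inverse limit.
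\end{proof}

\section{Zero entropy is generic}\label{sec:zero}

For Theorem \ref{thm:zero} an approximate version of Proposition \ref{prop:pad} is enough, and this version holds for amenable groups as well.

\begin{prop}\label{prop:approx}
Let $\Ga$ be countably infinite, let $\phi:X\to A$ be an observable of a pmp action, let $F\subset\Ga$ be finite and nonempty and let $\eps>0$. Then there is a pmp action $\Ga\cc(X',\mu')$ with observables $\chi:X'\to A$ and $\psi$ such that:
\begin{itemize}
\item $\psi$ codes $\chi$ and $H(\psi)<\eps$,
\item the laws of $\phi^F$ and $\chi^F$ are at total variation distance less than $\eps$.
\end{itemize}
\end{prop}

\begin{proof}
If $\Ga$ is nonamenable, take $\chi=\phi\circ\pi$ in Proposition \ref{prop:pad}. So assume $\Ga$ is amenable. We will copy a single sample of $\phi^\Ga$ onto all tiles of a random tiling.

Fix an integer $k>3/\eps$. Choose a finite set $T$ such that $I=\bigcap_{f\in F}fT$ has $|I|\ge(1-1/k)m$, where $m=|FT|$ is large. Let $t$ be an iid process in which $t(g)$ is $0$ with probability $1-k/m$ and is otherwise uniform on $\{1,\ldots,k^3\}$. By (\ref{eq:sparse}), $H(t(1_\Ga))<\eps/2$ if $m$ is large enough.

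Independently of $t$, let $\xi\in A^{T^{-1}}$ have the law of $\phi^{T^{-1}}$. Let $\rho(g)$ equal $\xi$ with probability $p>0$ and a blank symbol otherwise, with the choices made independently for $g\in\Ga$ and independently of $(t,\xi)$. By (\ref{eq:sparse}), $H(\rho(1_\Ga))<\eps/2$ if $p$ is small enough. Since $\Ga$ is infinite, $\xi$ is almost surely a shift-invariant function of $\rho$. Let $\Ga\cc(X',\mu')$ be the shift action on the process $(t,\rho)$, and let $\psi=(t(1_\Ga),\rho(1_\Ga))$. Then $H(\psi)<\eps$, and $\psi$ codes every observable of $X'$.

If $t$ attains its maximum over $gT$ at a unique point $s$, put $x'(g)=\xi(s^{-1}g)$. Otherwise let $x'(g)$ be a fixed letter of $A$. This rule is equivariant, so $x'=\chi^\Ga$ for the observable $\chi=x'(1_\Ga)$.

Let $E$ be the event that $t$ attains its maximum over $FT$ at a unique point $s$, and that $s\in I$. The probability that $t$ vanishes on $FT$ is at most $e^{-k}\le1/k$. The probability that two points of $FT$ have the same nonzero label is at most $m^2(k/m)^2k^{-3}=1/k$. When the maximizer is unique, it is uniform on $FT$ by symmetry. Hence $\PP(E)\ge1-3/k>1-\eps$.

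On $E$ we have $x'(f)=\xi(s^{-1}f)$ for all $f\in F$, with the same $s$. Since $\xi$ is independent of $t$ and the law of $\phi^\Ga$ is shift-invariant, the conditional law of $\chi^F$ given any $t\in E$ is exactly the law of $\phi^F$. This proves the second property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $\cD$ be a countable dense subset of the measure algebra of $(X,\mu)$. By Lemma \ref{lem:criterion}, every action in
$$\bigcap_{B\in\cD}\ \bigcap_{n\ge1}\ \cU(B,1/n)$$
has zero Rokhlin entropy. By Lemma \ref{lem:open} and Baire's theorem, it remains to show that each $\cU(B,\eps)$ is dense.

Consider a neighborhood (\ref{eq:nbhd}) of an action $\bfa$. After shrinking it, we may assume that $1_\Ga\in F$, that $\eta<\eps$, and that $B=\phi^{-1}(C)$ for some $C\subset A$, where $A$ is the range of $\phi$. Apply Proposition \ref{prop:approx} to $\bfa$, $\phi$, $F$ and $\eta/2$. After taking a product with the trivial action on $[0,1]$, we may assume $X'$ is nonatomic.

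There is a measure space isomorphism $X\to X'$ under which $\phi^F$ and $\chi^F$ agree off a set of measure less than $\eta/2$. Indeed, for each pattern in $A^F$, match as much as possible of the corresponding level sets of $\phi^F$ and $\chi^F$, and then match the leftovers arbitrarily. Use this isomorphism to identify $X'$ with $X$. The action on $X'$ becomes an action $\bfb\in A(\Ga,X,\mu)$ such that
$$\mu\{x:\chi(\bfb_f^{-1}x)\ne\phi(\bfa_f^{-1}x)\}<\eta/2\qquad\text{for all }f\in F.$$
Taking $f=1_\Ga$ gives $\mu\{\chi\ne\phi\}<\eta/2$. Since $\bfb$ preserves $\mu$, these two estimates put $\bfb$ in the neighborhood (\ref{eq:nbhd}). Finally, $H(\psi)<\eps$ and, for the action $\bfb$, $\psi$ codes the set $\chi^{-1}(C)$, which differs from $B$ in measure less than $\eps$. So $\bfb\in\cU(B,\eps)$.
\end{proof}

\end{document}
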